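\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title[Lamplighters and horocyclic products of trees]{Lamplighters and horocyclic
products of trees,\\ without partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bartholdi, Neuhauser and Woess, extended to infinite coefficient rings by
Amchislavska and Riley, identifies Cayley graphs of generalized lamplighter groups with
$1$-skeleta of horocyclic products of trees. We give a short proof, valid in every rank
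and over every ring that the theorem allows. It uses neither partial fractions nor
Laurent series.

Homogeneous coordinates put all the trees on the same footing. The factor theorem then
shows that a base vertex has trivial stabilizer and is carried by the generators and
their inverses to its neighbours. Transitivity follows because the horocyclic product is
connected.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification:} 20F65, 20F16, 20E08.\\
\emph{Key words and phrases:} lamplighter, horocyclic product, Diestel--Leader graph.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n$ is a positive integer and $R$ is a commutative ring with unity, possibly
infinite and possibly zero. Groups act on the left. Coordinates are numbered from $0$,
and $\e_0,\e_1,\ldots$ are the standard basis vectors.

\subsection{The lamplighter group $(\Z/2\Z)\wr\Z$}\label{lamps}

An element of this group is a pair $(f,m)$. The Laurent polynomial $f$ over $\Z/2\Z$ says
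which lamps are lit in a row indexed by $\Z$, and the integer $m$ says where a
lamplighter stands. The lamps at positions less than $m$ specify a vertex of height $m$
in a binary tree, and the remaining lamps specify a vertex of height $-m$ in a second
one. When the lamplighter takes a step, resetting at will the lamp that changes sides,
one of these vertices rises and the other falls. So the pairs of points in the two trees
whose heights sum to zero form a Cayley graph of the group. Amchislavska and Riley
\cite{AR} credit this observation to M\"oller and Neumann.

\subsection{Cayley graphs}

Given a subset $S$ of a group $G$, draw a directed edge from $g$ to $gs$ for each
$g\in G$ and $s\in S$. The result is the \emph{Cayley graph}, and it is connected exactly
when $S$ generates $G$. We call an isometric action \emph{geometric} if it is properly
discontinuous and cocompact.

\subsection{Generalized lamplighter groups}

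Put
\[
A_n(R)=R\left[x,\,x^{-1},\,(1+x)^{-1},\ldots,(n-1+x)^{-1}\right]
\]
and $\Gamma_n(R)=A_n(R)\rtimes\Z^n$, with the multiplication
\[
(f,\h)(f',\h')=\left(f+x^{h_0}(1+x)^{h_1}\cdots(n-1+x)^{h_{n-1}}f',\ \h+\h'\right).
\]
Thus $\Gamma_1(R)=R\wr\Z$, and $\Gamma_2(\Z)$ is the finitely presented metabelian group
of Baumslag and Remeslennikov. See \cite{AR} for a survey of the family.

\subsection{Cayley graphs of generalized lamplighter groups}

Let $\cH_n(R)$ be the horocyclic product of $n+1$ copies of the $R$-branching tree, as
defined in Section~\ref{horo}. We will give a new proof of the following result.

\begin{thm}[{\cite[Theorem 1.2]{AR}}]\label{main}
Suppose that $2,\ldots,n-1$ are units of $R$. Then the elements
\[
(r,\e_j)\quad(0\le j<n)\qquad\text{and}\qquad(r,\e_j)(r,\e_k)^{-1}\quad(0\le j<k<n),
\]
with $r$ ranging over $R$, generate $\Gamma_n(R)$, and the resulting Cayley graph is the
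$1$-skeleton of $\cH_n(R)$. When $R$ is finite, $\Gamma_n(R)$ acts geometrically on
$\cH_n(R)$.
\end{thm}

Bartholdi, Neuhauser and Woess \cite[Theorem 3.6]{BNW} established this for finite $R$,
and Amchislavska and Riley did so in general.

The earlier proofs known to us take an arbitrary vertex and solve for the group element
that belongs there. That means finding a rational function with prescribed polar parts,
of any order, at $n+1$ points, which calls for the theory of partial fractions. Our proof
omits this step. We only find the elements that belong next to one base vertex, and for
this it is enough to evaluate a fraction at a point. A walk in the trees reaches all the
other vertices. A second saving comes from homogeneous coordinates. They remove the
special role of the tree at infinity, so that a single computation covers all the
generators and their inverses.

\subsection{The organization of this note}

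Section~\ref{earlier} compares the existing proofs and records what we owe to them. The
argument itself quotes no result from the literature. Its geometric input is
Lemma~\ref{connected} in Section~\ref{horo}, and its algebraic input is Lemma~\ref{key}
in Section~\ref{model}. We combine the two in Section~\ref{proof}.

\section{Earlier proofs of Theorem~\ref{main}}\label{earlier}

Bartholdi, Neuhauser and Woess \cite[Section 3]{BNW} realize the trees as trees of balls
in $n+1$ rings of Laurent series, on which the group acts by affine maps. Stein, Taback
and Wong \cite[Section 2.1]{STW} set out the resulting bijection in detail. It rests on
the existence and uniqueness of partial fraction decompositions and on re-expanding the
summands about each of the other points.

Amchislavska and Riley \cite[Section 6]{AR} avoid Laurent series. They establish a
partial fraction basis of $A_n(R)$, determine how sequences of coefficients change under
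multiplication, and follow these sequences along each family of generators.

Caprace and Vast \cite[Proposition 5.2]{CV} recently gave an arithmetic proof over a
finite field, using functions that vanish at an auxiliary place of degree one. Their
transitivity comes from an adelic form of partial fractions, quoted from Weil
\cite[Proposition 2.1]{CV}. Our fractions of degree $-1$ play the part of their
functions, with no auxiliary place needed. Our generators $s_{jk}(r)$ are a homogeneous
version of the symmetric generating set in \cite[Remark 5.3]{CV}.

We take from \cite{BNW} the plan of acting affinely on trees of cosets. Such trees are
Bass--Serre trees of ascending HNN extensions \cite{Serre}; compare \cite{CFK} and
\cite[Section 3.1]{CKQ}. Recognizing a Cayley graph from a simply transitive action goes
back to Sabidussi \cite{Sab}. The connectedness of horocyclic products of trees is well
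known, and deducing transitivity from connectedness is a standard device. Our contribution
is to apply that device in a homogeneous model, where it replaces all the work with
expansions and decompositions.

\section{Horocyclic products of trees}\label{horo}

\subsection{$R$-branching trees}

Let $\cT_R$ be the tree of constant valence $1+|R|$, with edges of length one. Fix a line
in it and number the vertices along that line consecutively by $\Z$. The \emph{height} of
a point is the coordinate of its projection to the line plus its distance from the line.
Up to height-preserving isomorphism, the choice of line does not matter. Every vertex has
one neighbour below it, its \emph{parent}, and $|R|$ neighbours above it, its
\emph{children}. Any two descending rays eventually merge.

\subsection{The horocyclic product}

The space $\cH_n(R)$ consists of the points of $\cT_R^{\,n+1}$ whose $n+1$ heights sum to
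zero. It has the path metric induced from the product, and its cells are its
intersections with the cubes of the product. In particular its vertices are the tuples
$u=(u_0,\ldots,u_n)$ of vertices with total height zero.

For $j\ne k$, call $v$ a \emph{$(j,k)$-neighbour} of $u$ if $v_j$ is a child of $u_j$,
$v_k$ is the parent of $u_k$, and $v_i=u_i$ for all other $i$. Equivalently, $u$ is a
$(k,j)$-neighbour of $v$. The $1$-skeleton has one edge for each such pair $\{u,v\}$. We
direct that edge from $u$ to $v$ when $j<k$.

\begin{lemma}\label{connected}
The $1$-skeleton of $\cH_n(R)$ is connected.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be vertices. Any step in a coordinate $i\ge1$ can be offset by a step in
coordinate $0$ to give an edge of $\cH_n(R)$. So, moving $u_1,\ldots,u_n$ in turn, we may
assume that $u_i=v_i$ for all $i\ge1$. Then $u_0$ and $v_0$ have equal height, so for
some $m$ they reach the same vertex $w_0$ after descending $m$ steps. Fix an ascending
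path of length $m$ from $u_1=v_1$ to a vertex $w_1$. Climbing it while descending in
coordinate $0$ joins both $u$ and $v$ to $(w_0,w_1,u_2,\ldots,u_n)$.
\end{proof}

\section{A homogeneous model for $\Gamma_n(R)$}\label{model}

From now on, $2,\ldots,n-1$ are units of $R$.

\subsection{Preliminaries}

A \emph{form} is a homogeneous polynomial in $R[x,y]$. Define linear forms $\ell_i$ and
points $z_i\in R^2$ by
\[
\ell_i=x+iy,\quad z_i=(-i,1)\quad(0\le i<n),\qquad\qquad \ell_n=y,\quad z_n=(1,0).
\]
Then $\ell_i(z_i)=0$, and we have two further facts.
\begin{itemize}
\item[(A)] \emph{If $j\ne i$, then $\ell_j(z_i)$ is a unit.} Indeed, it is $j-i$ when
$i,j<n$, and is $1$ otherwise.
\item[(B)] \emph{If a form $p$ vanishes at $z_i$, then it is $\ell_i$ times a form.}
Indeed, if $p$ has degree $d$, then modulo $\ell_i$ it is $p(z_i)y^d$ when $i<n$, and is
$p(z_i)x^d$ when $i=n$.
\end{itemize}
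Each $\ell_i$ is monic in one of the variables, so is not a zero-divisor. Hence $R[x,y]$
embeds in the ring $R[x,y,\ell_0^{-1},\ldots,\ell_n^{-1}]$, where we will work. For
$\ba\in\Z^{n+1}$, write $\ell^{\ba}=\ell_0^{a_0}\cdots\ell_n^{a_n}$ and
$|\ba|=a_0+\cdots+a_n$.

\subsection{The group and its generators}\label{gens}

Let $M$ be the additive group of homogeneous fractions of degree $-1$, that is,
\[
M=\left\{\,p\,\ell^{\ba}\ \middle|\ \ba\in\Z^{n+1},\ p\text{ is a form of degree }
-1-|\ba|\,\right\}.
\]
Let $G$ be the group of pairs $(f,\h)\in M\times\Z^{n+1}$ with $|\h|=0$, multiplied by
the rule
\[
(f,\h)(f',\h')=(f+\ell^{\h}f',\ \h+\h').
\]
Setting $y=1$ is a bijection $M\to A_n(R)$, with inverse $f(x)\mapsto y^{-1}f(x/y)$. So
setting $y=1$ and forgetting $h_n$ is an isomorphism $G\to\Gamma_n(R)$.

For $r\in R$ and distinct $j,k\in\{0,\ldots,n\}$, put
\[
s_{jk}(r)=\left(r/\ell_k,\ \e_j-\e_k\right)\in G.
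\]
The isomorphism sends $s_{jn}(r)$ to $(r,\e_j)$. For $j<k<n$,
\[
s_{jn}(r)\,s_{kn}(r)^{-1}
=\left(\frac ry-\frac{\ell_j}{\ell_k}\cdot\frac ry,\ \e_j-\e_k\right)
=s_{jk}\big((k-j)r\big).
\]
As $k-j$ is a unit, the set of elements listed in Theorem~\ref{main} corresponds to
\[
S=\{\,s_{jk}(r)\mid r\in R,\ 0\le j<k\le n\,\}.
\]

\subsection{Orders of vanishing}

For $0\le i\le n$ and $m\in\Z$, let $M_i(m)$ be the set of elements of $M$ that can be
written as $p\,\ell^{\ba}$ with $a_i\ge m$. Taking common denominators shows that it is a
subgroup. Directly from the definition,
\begin{equation}\label{filtration}
M_i(m+1)\subseteq M_i(m),\qquad \bigcup_{m\in\Z}M_i(m)=M,\qquad
\ell^{\h}M_i(m)=M_i(m+h_i)
\end{equation}
whenever $|\h|=0$.

\begin{lemma}\label{key}\leavevmode
\begin{enumerate}
\item[(i)] For $j\ne k$, the fractions $r/\ell_k$ $(r\in R)$ represent each coset of
$M_j(1)$ in $M_j(0)$ exactly once.
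\item[(ii)] $M_0(0)\cap\cdots\cap M_n(0)=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A), evaluation at $z_i$ is a ring homomorphism on the subring obtained from $R[x,y]$
by inverting every $\ell_j$ other than $\ell_i$. This subring contains $M_i(0)$.

For (i), the kernel of evaluation at $z_j$ on $M_j(0)$ is $M_j(1)$. Indeed, elements of
$M_j(1)$ vanish at $z_j$. Conversely, write $f\in M_j(0)$ as $p\,\ell^{\ba}$ with
$a_j=0$. If $f(z_j)=0$, then $p(z_j)=0$ by (A), and so $f\in M_j(1)$ by (B). It remains
to note that, by (A), the value of $r/\ell_k$ at $z_j$ runs once through $R$ as $r$ does.

For (ii), suppose that $f\ne0$ lies in the intersection, and write $f=p\,\ell^{\ba}$ with
$\deg p$ as small as possible. Since $|\ba|=-1-\deg p<0$, some $a_i$ is negative.
Evaluate
\[
\ell_i^{-a_i}f=p\prod_{j\ne i}\ell_j^{a_j}
\]
at $z_i$. The left side vanishes because $f\in M_i(0)$, so $p(z_i)=0$ by (A). By (B) we
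can move a factor $\ell_i$ from $p$ into $\ell^{\ba}$, contrary to minimality.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{The action on the trees}

For $0\le i\le n$, let $T_i$ be the graph whose vertices are the pairs
\[
[f,m]_i=\big(f+M_i(m),\ m\big)\qquad(f\in M,\ m\in\Z),
\]
with each $[f,m]_i$ joined to its parent $[f,m-1]_i$. By \eqref{filtration}, parents are
well defined and the formula
\[
(f,\h)\,[f',m]_i=[f+\ell^{\h}f',\ m+h_i]_i
\]
defines an action of $G$ that respects them. This action is transitive on vertices,
because $(f,\h)$ takes $o_i=[0,0]_i$ to $[f,h_i]_i$, and $h_i$ can be any integer.

The graph $T_i$ is a copy of $\cT_R$ in which $[f,m]_i$ has height $m$. It has no cycle,
as a vertex of a cycle with $m$ maximal would have two parents. Every descending ray runs
into the line $([0,m]_i)_{m\in\Z}$, since the $M_i(m)$ exhaust $M$. So $T_i$ is a tree
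and $m$ is the height defined by that line. Finally, $o_i$ has $|R|$ children by
Lemma~\ref{key}(i), and by transitivity so does every vertex.

We may therefore build $\cH_n(R)$ inside $T_0\times\cdots\times T_n$. The element $(f,\h)$
raises heights in $T_i$ by $h_i$, and $|\h|=0$. So the diagonal action of $G$ preserves
$\cH_n(R)$. It acts there by cellular isometries that preserve the relation of being a
$(j,k)$-neighbour.

\subsection{The bijection $\Phi$}

Let $o=(o_0,\ldots,o_n)$, and define $\Phi$ from $G$ to the vertices of $\cH_n(R)$ by
$\Phi(g)=go$. Explicitly,
\[
\Phi(f,\h)=\big([f,h_0]_0,\ \ldots,\ [f,h_n]_n\big).
\]

\begin{prop}\label{bijection}\leavevmode
\begin{enumerate}
\item[(i)] For $g\in G$ and $j\ne k$, the map $r\mapsto\Phi(g\,s_{jk}(r))$ is a bijection
from $R$ to the set of $(j,k)$-neighbours of $\Phi(g)$.
\item[(ii)] $\Phi$ is a bijection.
\end{enumerate}
\end{prop}

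\begin{proof}
For (i), translating by $g^{-1}$ reduces us to the case $g=1$. The coordinates of
$\Phi(s_{jk}(r))$ are as follows.
\begin{itemize}
\item In $T_i$ with $i\ne j,k$, it is $[r/\ell_k,0]_i=o_i$, since $r/\ell_k\in M_i(0)$.
\item In $T_k$, it is $[r/\ell_k,-1]_k$, the parent of $o_k$, since
$r/\ell_k\in M_k(-1)$.
\item In $T_j$, it is $[r/\ell_k,1]_j$, which runs once through the children of $o_j$ by
Lemma~\ref{key}(i).
\end{itemize}

For (ii), if $(f,\h)$ fixes $o$, then $\h=\mathbf{0}$ and $f$ lies in every $M_i(0)$, so
$f=0$ by Lemma~\ref{key}(ii). Hence $\Phi$ is injective. By (i), its image contains all
the neighbours of each of its points. So it is surjective by Lemma~\ref{connected}.
\end{proof}

\subsection{Extending $\Phi$}

In the Cayley graph of $G$ with respect to $S$, one edge leaves $g$ for each
$g\,s_{jk}(r)$ with $j<k$. In $\cH_n(R)$, one edge leaves $\Phi(g)$ for each
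$(j,k)$-neighbour with $j<k$. By Proposition~\ref{bijection}, $\Phi$ is therefore an
isomorphism of directed graphs from the Cayley graph to the $1$-skeleton. The latter is
connected, so $S$ generates $G$. In view of Section~\ref{gens}, this proves the first
assertion of Theorem~\ref{main}.

Now let $R$ be finite. Then only finitely many cells contain $o$, and their translates
cover $\cH_n(R)$, so the action is cocompact. If $K$ is a ball of radius $c$ about $o$
and $gK$ meets $K$, then $\Phi(g)$ is within $2c$ of $o$. Only finitely many vertices are
that close and $\Phi$ is injective, so there are only finitely many such $g$. Thus the
action is properly discontinuous, and the proof is complete.\qed

\begin{remark}
When $n=1$, the monomial $x^t\in A_1(R)$ corresponds to $x^ty^{-1-t}\in M$. So $[f,m]_0$
records the coefficients of $f$ with $t<m$, and $[f,-m]_1$ records those with $t\ge m$.
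Thus $\Phi$ generalizes the splitting of the row of lamps in Section~\ref{lamps}.
\end{remark}

\begin{remark}
Restricted to the elements with $\h=\mathbf{0}$, Proposition~\ref{bijection}(ii) says
that $M\to\prod_{i=0}^n M/M_i(0)$ is bijective. In other words, exactly one fraction has
any given polar parts. So the partial fraction theorem, from which the earlier proofs
start, is a by-product of this one.
\end{remark}

\begin{remark}
Suppose that $c_0,\ldots,c_{n-1}\in R$ have invertible pairwise differences, and replace
each $i+x$ by $c_i+x$ in the definition of $\Gamma_n(R)$. This is the setting of
\cite{BNW}, but with $R$ not necessarily finite. Our proof applies with $\ell_i=x+c_iy$
and $z_i=(-c_i,1)$ for $i<n$. The only other change is that the differences $j-i$ and
$k-j$ in Section~\ref{model} become $c_j-c_i$ and $c_k-c_j$.
\end{remark}

\end{document}
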